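# A NECESSARY AND SUFFICIENT CONDITION FOR ASYMPTOTIC NORMALITY IN A NONLINEAR COINTEGRATION TYPE MODEL

Claude

*Autonomous unpublished manuscript*

We study the kernel estimator of $f$ in the model $Z_t=f(X_t)+W_t$, where $\{X_t\}$ is a Harris recurrent Markov chain and $\{W_t\}$ is an independent stationary ergodic process with finite variance. The estimation error is shown to split into a normal term and a local average of the errors, and the two are asymptotically independent. This gives a necessary and sufficient condition for the central limit theorem of Karlsen, Myklebust and Tjøstheim. No mixing, higher moments or regular variation of the recurrence times are required. We determine the exact range of bandwidths for long memory linear errors and the sharp trade-off between moments, mixing rate and bandwidth. A central limit theorem for unbounded errors which depend on the regressor is also proved.

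**1. Introduction.** A nonlinear long-run relationship between two observed time series is often described by

$$Z_t=f(X_t)+W_t,\tag{1.1}$$

with a nonstationary regressor $\{X_t\}$ and a stationary error $\{W_t\}$. Given a kernel $K$ and a bandwidth $h=h_n$, the usual estimator of $f(x)$ is

$$\widehat f(x)=N_n^{-1}\sum_{t=0}^nZ_tK_h(X_t),\qquad N_n=\sum_{t=0}^nK_h(X_t),\qquad K_h(y)=K\Big(\frac{y-x}{h}\Big).\tag{1.2}$$

The main theorem of Karlsen, Myklebust and Tjøstheim ([8], Theorem 3.5; we refer to this paper as KMT) states that, for independent $\{X_t\}$ and $\{W_t\}$,

$$N_n^{1/2}\{\widehat f(x)-f(x)-b_h\}\xrightarrow{d}\mathcal N(0,\sigma_W^2\|K\|_2^2),\tag{1.3}$$

where $b_h$ is a deterministic bias. There, $\{X_t\}$ is a $\beta$-null recurrent chain with a one-step minorization. The error is a function of a Markov chain, has at least eight moments, and has mixing coefficients satisfying at least $\sum\ell\alpha_\ell<\infty$. The bandwidth must exceed $n^{-\beta\delta}$ for a certain $\delta<1$.

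The Markov framework has since been used for uniform consistency [6], parametric regression [11] and monotone regression [1]. A second line of work, based on local time, treats regressors which are partial sums of linear processes; see Wang and Phillips [19, 20, 21] and Duffy [5]. These regressors need not be Markov and may be endogenous, but the errors have short memory. For example, the linear errors of [21] have coefficients with $\sum k^{1/4}|\psi_k|<\infty$.

For stationary designs, it is known that long memory in the errors is harmless for small bandwidths but not for large ones [3, 15]. Closest to our approach is Longla and Peligrad [12]. For an i.i.d. design and ergodic errors, they show that $(h/n)^{1/2}\sum_{t\le n}W_t\to0$ in probability is sufficient for normality. We borrow from them the idea of conditioning on the whole error path.

Our aim is to determine exactly when (1.3) holds. We keep only the local conditions of KMT on $\{X_t\}$, and we require only ergodicity and a finite variance of $\{W_t\}$. Any bandwidth $h\to0$ for which $N_n\to\infty$ at the natural rate is allowed. Let $\overline W_n$ be the average of the $W_t$ over those $t\le n$ for which $X_t$ lies in a fixed neighborhood of $x$. We prove in Theorem 3.2 that

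$$N_n^{1/2}\{\widehat f(x)-f(x)-b_h\}=\Delta_n+N_n^{1/2}\overline W_n,\tag{1.4}$$

where $\Delta_n$ always has the normal limit in (1.3) and is asymptotically independent of the last term. Hence (1.3) holds *if and only if* the last term tends to zero in probability.

Section 4 makes this criterion explicit. As an illustration, take a random walk regressor, errors with eight moments and $h=n^{-\eta}$. KMT require $\sum\ell^2\alpha_\ell<\infty$ and $\eta<1/3$. We obtain the whole range $0<\eta<1/2$ as soon as $\alpha_\ell=O(\ell^{-\rho})$ with $\rho>2/3$, and the value $2/3$ cannot be lowered. Section 5 treats errors which depend on the regressor.

**2. Notation and conditions.** Let $\{X_t,t\ge0\}$ be a Harris recurrent chain, positive or null, on a Borel set $E\subseteq\mathbb R$. It has transition probability $P$, invariant measure $\pi$, period $d$ and an arbitrary initial distribution. We write $\pi g=\int g\,d\pi$ and refer to [14, 16] for the general theory. The point $x$ is fixed and $C_h=E\cap[x-h,x+h]$. The letter $c$ denotes a generic positive constant, and $\asymp$ means that a ratio lies between two such constants.

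2.1. *Conditions.* The following are assumed throughout. Up to a rescaling of the kernel, they are contained in conditions $B_0$–$B_4$ of KMT.

- **A1.** $K$ is bounded, vanishes outside $[-1,1]$ and has integral one, and $f$ is continuous at $x$.
- **A2.** For some $r>0$ the set $C_r$ is small, that is, $P^j(y,\cdot)\ge\mu_0$ for all $y\in C_r$, some $j\ge1$ and some measure $\mu_0\ne0$.
- **A3.** Near $x$, $\pi$ has a density $p_\pi$ which is continuous and positive at $x$.
- **A4.** If $B_j\downarrow\varnothing$, then $\lim_j\limsup_{y\to x}P(y,B_j)=0$.

The bias is $b_h=\pi[K_h\cdot(f-f(x))]/\pi K_h$, which tends to zero.

2.2. *Regeneration.* The estimator only uses the visits of the chain to a neighborhood of $x$. This allows us to dispense with a one-step minorization. The two lemmas of this subsection are proved in Appendix A.

LEMMA 2.1. *For every sufficiently small $r$, the set $C=C_r$ and its first return time $\sigma$ have the following property. There are an integer $\ell_0\ge1$, a function $s:C\to[0,1]$ with $\pi s>0$ and a probability measure $\nu$ on $C$ such that*

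$$\mathbb P_y(\sigma=\ell_0,\ X_{\ell_0}\in\cdot)\ge s(y)\nu(\cdot),\qquad y\in C.\tag{2.1}$$

We fix such a set $C$, small in the sense of A2, and normalize $\pi$ by $\pi s=1$. We now apply the splitting technique [16] to the excursions from $C$. When an excursion from $y\in C$ ends, a coin is tossed. Its success probability is the density of $s(y)\delta_{\ell_0}\otimes\nu$ with respect to the $\mathbb P_y$-law of $(\sigma,X_\sigma)$, evaluated at the observed excursion. The end points $\tau_0<\tau_1<\cdots$ of the successful excursions are the *regeneration times*.

Put $\delta_k=\tau_k-\tau_{k-1}$. The *block* $\mathcal B_k$ consists of $\delta_k$ together with the values and the relative times of the visits to $C$ in $[\tau_{k-1},\tau_k)$. The blocks are i.i.d. and independent of $\tau_0$, and for $g$ vanishing outside $C$,

$$\mathbb E\sum_{\tau_0\le t<\tau_1}g(X_t)=\pi g.\tag{2.2}$$

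Let $Q(y,\cdot)=\mathbb P_y(X_\sigma\in\cdot)$ and $H=Q-s\otimes\nu$. Let $I_k$ be the number of visits to $C_h$ in block $k$, and put

$$T(n)=\#\{k\ge1:\tau_k\le n\},\qquad T_C(n)=\sum_{t=0}^n1_C(X_t),\qquad U(y)=\sum_{k\ge0}\mathbb P(\tau_k-\tau_0\le y).$$

The role of the sample size is played by

$$a=a(n)=\sum_{\ell=0}^nu_\ell,\qquad u_\ell=\frac1{\pi(C)}\int_CP^\ell(y,C)\,\pi(dy).$$

For a positive recurrent chain, $a(n)\asymp n$. For a $\beta$-null recurrent chain, $a(n)$ is of order $n^\beta$ times a slowly varying function ([9], Lemma 3.1). In general it need not be regularly varying. We call the bandwidth *admissible* if

$$h_n\to0\quad\text{and}\quad h_na(n)\to\infty.$$

LEMMA 2.2. (i) *There are $m\ge1$ and $\epsilon_0>0$ such that, given the history up to a visit to $C$ at time $t$, the time $t+m$ is a regeneration time with probability at least $\epsilon_0$. In particular, $H^j1\le(1-\epsilon_0)^{\lfloor j/m\rfloor}$. The greatest common divisor of the support of $\delta_1$ divides $d$.*

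(ii) *$U$ is subadditive, $U(n)\asymp a(n)$ and $\mathbb P(\tau_k-\tau_0>y)\le k/U(y)$. Both $T(n)/a(n)$ and $a(n)/T(n)$ are $O_P(1)$.*

(iii) *As $h\to0$, $\mathbb EI_1^4=O(h)$ and $\mathbb EI_1(I_1-1)=o(h)$.*

The order of $T(n)$ in (ii) goes back to Chen [2]. Because of (ii), a sum over at most $T(n)+o(a)$ blocks can be bounded in probability by the maximal partial sum over $M=O(a)$ blocks. We use this without further comment.

For example, let $g=g_n$ be uniformly bounded and vanish outside $C$, and let $v_n$ be the second moment of the block sum of $|g|$. By (2.2) and Kolmogorov's inequality,

$$\sum_{t=0}^ng(X_t)=T(n)\,\pi g+O_P\big(1+(av_n)^{1/2}\big).\tag{2.3}$$

Also, summation by parts and (ii) give, uniformly over nonincreasing sequences $\vartheta_\ell\ge0$,

$$\sum_{\ell\ge0}u_\ell\vartheta_\ell\asymp\sum_{k\ge0}\mathbb E\vartheta_{\tau_k-\tau_0}.\tag{2.4}$$

**3. Estimation of $f$ with ergodic errors.** In Sections 3 and 4, the bandwidth is admissible and the following holds.

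- **A5.** $\{W_t\}$ is strictly stationary and independent of $\{X_t\}$, with $\mathbb EW_0=0$ and $\sigma_W^2=\mathbb EW_0^2<\infty$. It is ergodic under the $d$-step shift.

For an aperiodic regressor, the last requirement is ordinary ergodicity. The proof has two steps. In Section 3.2, we show that centering the kernel removes the effect of the memory of $\{W_t\}$. In Section 3.3, we obtain a conditional CLT by permuting neighboring blocks. The main result follows in Section 3.4.

3.1. *The embedded process.* Let $\omega$ be the two-sided path of $\{W_t\}$, $\mu$ its law and $\theta$ the shift, so that $W_t=w(\theta^t\omega)$ with $w(\omega)=W_0$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. Put $\omega_k=\theta^{\tau_k}\omega$. Then $\omega_0$ has law $\mu$ and is independent of the blocks. Thus $\{\omega_k\}$ is a stationary Markov chain with transition operator $\widetilde P\varphi=\mathbb E\,\varphi\circ\theta^{\delta_1}$. Its Dirichlet form is

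$$\mathcal D(\varphi)=\mathbb E\|\varphi\circ\theta^{\delta_1}-\varphi\|^2=\langle\varphi,\mathcal L\varphi\rangle,\qquad\mathcal L=2-\widetilde P-\widetilde P^*.$$

For bounded $g$ vanishing outside $C$ and $\psi\in L^2(\mu)$, let

$$S_n(g,\psi)=\sum_{t=0}^ng(X_t)\psi(\theta^t\omega),\qquad V_k(g,\psi)=\sum_{\tau_{k-1}\le t<\tau_k}g(X_t)\psi(\theta^t\omega).$$

With $\mathcal G_k=\sigma(\omega,\tau_0,\mathcal B_1,\dots,\mathcal B_k)$, we have $\mathbb E[V_k(g,\psi)\mid\mathcal G_{k-1}]=A_g\psi(\omega_{k-1})$, where

$$A_g\psi=\sum_{j\ge0}c_j\,\psi\circ\theta^j,\qquad c_j=\mathbb E[g(X_{\tau_0+j});\ j<\delta_1].$$

By (2.2), $\sum c_j=\pi g$ and $\sum|c_j|\le\pi|g|$. The variables $D_k(g,\psi)=V_k(g,\psi)-A_g\psi(\omega_{k-1})$ are martingale differences. Minkowski's inequality, applied conditionally on the chain, gives

$$\mathbb ED_k^2(g,\psi)\le\mathbb EV_k^2(|g|,|\psi|)\le\|\psi\|^2\,\mathbb EV_1^2(|g|,1).\tag{3.1}$$

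The centered kernel is

$$g_h=K_h-\kappa_h1_C,\qquad\kappa_h=\pi K_h/\pi(C)=O(h),$$

so that $\pi g_h=0$. By Lemma 2.2, $\mathbb EV_1^2(|g|,1)$ is finite for $g=1_C$, and it is $O(h)$ for $g=K_h$, $K_h^2$ and $g_h$. Finally, we define

$$\Sigma_n=\sum_{t=0}^n1_C(X_t)W_t,\qquad\overline W_n=\Sigma_n/T_C(n).$$

LEMMA 3.1. *The chain $\{\omega_k\}$ is ergodic, and $\overline W_n\to0$ almost surely.*

PROOF. If $\widetilde P\varphi=\varphi$, then $\mathcal D(\varphi)=0$, so $\varphi\circ\theta^\ell=\varphi$ for all $\ell$ in the support of $\delta_1$. By Lemma 2.2(i), $\varphi\circ\theta^d=\varphi$, and $\varphi$ is constant by A5. This proves ergodicity.

The function $A_{1_C}w$ has mean zero. The ergodic theorem and the martingale strong law therefore give $\sum_{k\le M}V_k(1_C,w)=o(M)$ almost surely. Moreover, $V_M(1_C,|w|)=o(M)$ and $T_C(n)/T(n)\to\pi(C)$ almost surely. □

3.2. *The conditional means.* Following Kipnis and Varadhan [10], let $\|v\|_{-1}$ be the least constant $B$ such that $|\langle v,\varphi\rangle|\le B\,\mathcal D(\varphi)^{1/2}$ for all $\varphi\in L^2(\mu)$. The next inequality is of a known type [18, 22]. A short proof is included in Appendix B.

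LEMMA 3.2. *$\mathbb E\max_{k\le M}|\sum_{i<k}v(\omega_i)|^2\le cM\|v\|_{-1}^2$.*

The following estimate replaces all mixing conditions.

LEMMA 3.3. *If $\pi g=0$, then*

$$\|A_g\psi\|_{-1}\le c\,(\pi g^2)^{1/2}\|\psi\|.\tag{3.2}$$

*Moreover, $\|A_{g_h}\psi\|_{-1}=o(h^{1/2})$ for each fixed $\psi\in L^2(\mu)$.*

PROOF. Shift time so that $\tau_0=0$. For $\varphi\in L^2(\mu)$, put $e(\ell)=\|\varphi\circ\theta^\ell-\varphi\|$, which is subadditive in $\ell$. Since $\sum c_j=0$,

$$\langle A_g\psi,\varphi\rangle=\sum_jc_j\langle\psi,\ \varphi\circ\theta^{-j}-\varphi\circ\theta^m\rangle.$$

By the Cauchy–Schwarz inequality and (2.2),

$$\langle A_g\psi,\varphi\rangle^2\le\|\psi\|^2\,\pi g^2\sum_j\mathbb P(j<\tau_1,X_j\in C)\,e^2(j+m).$$

If $j<\tau_1$ and $j+m=\tau_k$, then $1\le k\le m$. Hence Lemma 2.2(i) gives

$$\epsilon_0\,\mathbb P(j<\tau_1,X_j\in C)\le\sum_{k=1}^m\mathbb P(\tau_k=j+m).$$

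The sum over $j$ is therefore at most $\epsilon_0^{-1}\sum_{k\le m}\mathbb Ee^2(\tau_k)\le\epsilon_0^{-1}m^3\mathcal D(\varphi)$. This proves (3.2).

The operator $\mathcal L$ is self-adjoint, satisfies $0\le\mathcal L\le4$ and commutes with $A_{g_h}$. Given $\epsilon>0$, write $\psi=\psi_0+\mathcal L\psi_1+\psi_2$, with $\mathcal L\psi_0=0$ and $\|\psi_2\|\le\epsilon$. The function $\varphi=A_{g_h}\psi_0$ has $\mathcal D(\varphi)=0$, so (3.2) forces $\varphi=0$. Further, for every $\varphi$,

$$|\langle A_{g_h}\mathcal L\psi_1,\varphi\rangle|=|\langle A_{g_h}\psi_1,\mathcal L\varphi\rangle|\le2\pi|g_h|\,\|\psi_1\|\,\mathcal D(\varphi)^{1/2}.$$

Applying (3.2) to $\psi_2$, we get $\|A_{g_h}\psi\|_{-1}\le c(h\|\psi_1\|+h^{1/2}\epsilon)$. □

Now write

$$V_k(g_h,\psi)=D_k(K_h,\psi)-\kappa_hD_k(1_C,\psi)+A_{g_h}\psi(\omega_{k-1}).$$

Doob's inequality, (3.1) and the last two lemmas give, for fixed $\psi$ and uniformly in $M$,

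$$\mathbb E\max_{k\le M}\Big|\sum_{i\le k}\{V_i(g_h,\psi)-D_i(K_h,\psi)\}\Big|^2=o(Mh).\tag{3.3}$$

The square of an incomplete block is at most $\sum_{k\le M}V_k^2(|g_h|,|\psi|)$. So the same results also give, for all $\psi$,

$$\mathbb E\max_{\tau_0\le t<\tau_M}\Big|\sum_{i=\tau_0}^tg_h(X_i)\psi(\theta^i\omega)\Big|^2\le cMh\|\psi\|^2.\tag{3.4}$$

3.3. *A conditional CLT.* We need a $\sigma$-algebra which nearly determines $T(n)$ and $\overline W_n$ but leaves enough randomness for a CLT. Conditioning on all regeneration times will not do, since under A1–A4 the length of a block may reveal whether it visits $C_h$.

Let $L=\lceil h^{-1/2}\rceil$, so that $L\to\infty$, $Lh\to0$ and $L=o(a^{1/2})$. Divide the blocks into consecutive *groups* of $L$. Let $\mathcal H_n$ be generated by $\omega$, $\tau_0$ and the unordered collection of blocks in each group. Given $\mathcal H_n$, the orderings within the groups are independent and uniform. The variables $\tau_{jL}$ and $\omega_{jL}$ are $\mathcal H_n$-measurable, and so is $J=\lfloor T(n)/L\rfloor$.

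Let $Y_j(g,\psi)$ be the sum of the $V_k(g,\psi)$ over group $j$. These sums are conditionally independent given $\mathcal H_n$. The conditional mean $Y_j^\circ(g,\psi)$ is the average of $Y_j(g,\psi)$ over the $L!$ orderings of the group. By Lemma 2.2(iii), the number $I^{(j)}$ of visits to $C_h$ in group $j$ satisfies

$$\mathbb E(I^{(j)})^4=O(Lh),\qquad\mathbb EI^{(j)}(I^{(j)}-1)=o(Lh).\tag{3.5}$$

LEMMA 3.4. *Let $\psi$ be bounded with mean zero, and let $g=K_h$ or $K_h^2$. Then $\mathbb E|Y_j^\circ(g,\psi)|$ and $\mathbb E|Y_j^\circ(g,\psi)|^2$ are both $o(Lh)$.*

PROOF. By stationarity, take $j=1$. Write $V_k(g,\psi)=\Psi(\mathcal B_k,\omega_{k-1})$. Interchanging blocks $k$ and $L$ leaves $\omega_{k-1}$ unchanged. Hence

$$Y_1^\circ=\mathbb E\Big[\sum_{k=0}^{L-1}\Psi(\mathcal B_L,\omega_k)\,\Big|\,\mathcal H_n\Big].$$

The block $\mathcal B_L$ is independent of $(\omega_k)_{k<L}$, and $(\theta^i\omega_k)_{k<L}$ has the same law for every $i$. By (2.2) and Lemma 3.1,

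$$\mathbb E|Y_1^\circ|\le\pi|g|\ \mathbb E\Big|\sum_{k<L}\psi(\omega_k)\Big|=o(Lh).$$

Since $|Y_1^\circ|\le cI^{(1)}$, we have $|Y_1^\circ|^2\le c|Y_1^\circ|+cI^{(1)}(I^{(1)}-1)$. Now use (3.5). □

THEOREM 3.1. *For every $\psi\in L^2(\mu)$ with mean zero and every real $\lambda$,*

$$\mathbb E\big[\exp\{i\lambda N_n^{-1/2}S_n(g_h,\psi)\}\mid\mathcal H_n\big]\xrightarrow{P}\exp\{-\lambda^2\|\psi\|^2\|K\|_2^2/2\}.$$

PROOF. Let $N_n^*=LJ\,\pi K_h$. It is $\mathcal H_n$-measurable and of exact order $ha$ in probability. By (2.3),

$$N_n=N_n^*+O_P((ha)^{1/2}).\tag{3.6}$$

In particular, $N_n>0$ with probability tending to one. By (3.4) and approximation in $L^2(\mu)$, we may assume that $\psi$ is bounded. Write $Y_j=Y_j(K_h,\psi)$.

The terms of $S_n(g_h,\psi)$ with $t<\tau_0$ contribute $O_P(1)$. Since $\mathbb EY_j^4(|g_h|,1)=O(Lh)$, the last, incomplete group contributes $O_P((ha)^{1/4})$. By (3.3), the complete groups contribute $\sum_{k\le LJ}D_k(K_h,\psi)+o_P((ha)^{1/2})$.

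The sum of the $D_k(K_h,\psi)$ over group $j$ equals $Y_j-Y_j^\circ+e_j$, where

$$e_j=Y_j^\circ-\sum_{k=(j-1)L}^{jL-1}A_{K_h}\psi(\omega_k).$$

Both that sum and $Y_j-Y_j^\circ$ are martingale differences for $\{\mathcal G_{jL}\}$, the latter because reordering a group does not change its conditional law. Hence so are the $e_j$. By Lemma 3.4, $\mathbb Ee_j^2=o(Lh)+O(L^2h^2)=o(Lh)$. Doob's inequality now gives

$$S_n(g_h,\psi)=\sum_{j\le J}(Y_j-Y_j^\circ)+o_P((ha)^{1/2}).\tag{3.7}$$

To find the conditional variance, expand the square:

$$Y_j^2=\|\psi\|^2Y_j(K_h^2,1)+Y_j(K_h^2,\psi^2-\|\psi\|^2)+O\big(I^{(j)}(I^{(j)}-1)\big).$$

The first term is $\mathcal H_n$-measurable. By Lemma 3.4 and (3.5),

$$\mathbb E\big|\operatorname{Var}(Y_j\mid\mathcal H_n)-\|\psi\|^2Y_j(K_h^2,1)\big|=o(Lh).$$

Kolmogorov's inequality gives $\sum_{j\le J}Y_j(K_h^2,1)=LJ\,\pi K_h^2+O_P((ha)^{1/2})$, and A3 gives $\pi K_h^2/\pi K_h\to\|K\|_2^2$. Therefore

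$$(N_n^*)^{-1}\sum_{j\le J}\operatorname{Var}(Y_j\mid\mathcal H_n)\xrightarrow{P}\|\psi\|^2\|K\|_2^2.$$

Finally, by (3.5),

$$\sum_{j\le J}\mathbb E[(Y_j-Y_j^\circ)^4\mid\mathcal H_n]=O_P(ha)=o_P((N_n^*)^2).$$

Lyapunov's theorem, applied conditionally on $\mathcal H_n$ to the sum in (3.7), completes the proof. □

3.4. *Main result.*

THEOREM 3.2. *Assume A1–A5, $h_n\to0$ and $h_na(n)\to\infty$. Put $R_n=N_n^{1/2}\overline W_n$ and define $\Delta_n$ by (1.4). Then, for every initial distribution and all real $\lambda,\lambda'$,*

$$\mathbb Ee^{i\lambda\Delta_n+i\lambda'R_n}=e^{-\lambda^2\sigma_W^2\|K\|_2^2/2}\,\mathbb Ee^{i\lambda'R_n}+o(1).\tag{3.8}$$

*The central limit theorem (1.3) holds if and only if*

$$\Big\{\frac{h_n}{a(n)}\Big\}^{1/2}\sum_{t=0}^n1_C(X_t)W_t\xrightarrow{P}0.\tag{3.9}$$

PROOF. The function $g=K_h\cdot(f-f(x)-b_h)$ has $\pi g=0$ and $|g|\le o(1)1_{C_h}$. By (2.3),

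$$N_n\{\widehat f(x)-f(x)-b_h\}=\sum_{t=0}^nK_h(X_t)W_t+o_P((ha)^{1/2}).\tag{3.10}$$

The sum on the right equals

$$S_n(g_h,w)+N_n\overline W_n-S_n(g_h,1)\overline W_n.$$

The last term is $o_P((ha)^{1/2})$ by (2.3) and Lemma 3.1. Thus $\Delta_n=N_n^{-1/2}S_n(g_h,w)+o_P(1)$.

By Theorem 3.1, (3.8) follows once $R_n$ is shown to differ by $o_P(1)$ from an $\mathcal H_n$-measurable variable. Some care is needed, since $R_n$ may be unbounded in probability. Put

$$\Sigma_n^*=\sum_{j\le J}Y_j^\circ(1_C,w),\qquad q_n=\frac{(N_n^*)^{1/2}}{LJ\,\pi(C)}=O_P((h/a)^{1/2}).$$

By (3.1), $\mathbb EY_j^2(1_C,|w|)\le cL^2$. Doob's inequality for the complete groups, and the sum of squares bound for the incomplete one, give $\Sigma_n-\Sigma_n^*=O_P((aL)^{1/2})$. By (2.3) and (3.6),

$$N_n^{1/2}/T_C(n)=q_n\{1+O_P((ha)^{-1/2})\}.$$

Since $\Sigma_n=o_P(a)$ by Lemma 3.1,

$$R_n-q_n\Sigma_n^*=O_P(a^{-1})\Sigma_n+O_P((hL)^{1/2})=o_P(1).$$

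This proves (3.8).

Taking $\lambda'=\lambda$, we see that (1.3) holds if and only if $\mathbb Ee^{i\lambda R_n}\to1$ for all $\lambda$, that is, $R_n\to0$ in probability. This is (3.9), because $q_n$ is of exact order $(h/a)^{1/2}$ in probability. □

REMARK 3.1. The condition $h_na(n)\to\infty$ cannot be relaxed. Along a subsequence on which $h_na(n)$ is bounded, only $O_P(1)$ observations fall in $C_h$. Then $\widehat f(x)$ is inconsistent, even for i.i.d. errors with values $\pm1$.

REMARK 3.2. Every process satisfying A5 has a nonempty range of valid bandwidths. Indeed, $\overline W_n\to0$, so (3.9) holds whenever $h_na(n)$ tends to infinity slowly enough. If $\int uK(u)\,du=0$ and $f$ and $p_\pi$ are twice continuously differentiable near $x$, then $b_h=O(h^2)$, and the bias may be omitted when $h_n^5a(n)\to0$.

**4. Explicit conditions on the bandwidth.** For the lower bounds below, we use a standard consequence of the Marcinkiewicz–Zygmund and Paley–Zygmund inequalities. If the $\varepsilon_j$ are i.i.d., centered and nondegenerate with finite variance, then, uniformly over square summable coefficients $z_j$,

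$$\mathbb P\Big\{\Big(\sum z_j\varepsilon_j\Big)^2\ge c\sum z_j^2\Big\}\ge c.\tag{4.1}$$

4.1. *Covariance conditions.* Let $\gamma(\ell)=\mathbb EW_0W_\ell$ and

$$\Gamma_n=\sum_{\ell=0}^nu_\ell|\gamma(\ell)|.$$

THEOREM 4.1. (i) *If $h_n\Gamma_n\to0$, or if $\{W_t\}$ has a bounded spectral density, then (1.3) holds.*

(ii) *Let $\{W_t\}$ be a linear process with i.i.d. centered innovations of finite variance. Suppose that $\gamma(\ell)\asymp\gamma^*(\ell)$ for a positive nonincreasing sequence $\gamma^*$. Then (1.3) holds if and only if $h_n\Gamma_n\to0$.*

PROOF. (i) Put $g=1_C\sum_{\ell\le n}|\gamma(\ell)|P^\ell1_C$. By independence, the Markov property and (2.2),

$$\mathbb E\Big(\sum_{\tau_0\le t\le n}1_C(X_t)W_t\Big)^2\le2\,\mathbb E\sum_{\tau_0\le t\le n}g(X_t)\le2U(n)\,\pi g\le ca\Gamma_n.\tag{4.2}$$

If the spectral density is bounded, the variance of $\Sigma_n$ given the chain is at most $cT_C(n)$. In both cases (3.9) follows.

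(ii) Let $\gamma_n(\ell)=\gamma^*(\ell)1(\ell\le n/2)$ and $G_k=\sum_{l\ge k}\gamma_n(\tau_l-\tau_k)$. By (2.4), the monotonicity of $\gamma^*$ and $U(n)\le2U(n/2)$, we have $\mathbb EG_k\asymp\Gamma_n$. For $k\le l\le l'$, we have $\gamma_n(\tau_{l'}-\tau_k)\le\gamma_n(\tau_{l'}-\tau_l)$. Hence $\mathbb EG_k^2\le2(\mathbb EG_k)^2$. By the Paley–Zygmund inequality, $\sum_{k<M}G_k\ge cM\Gamma_n$ with probability at least $1/8$.

Take $M=\lceil\epsilon a\rceil$. By Lemma 2.2(ii), $\epsilon$ can be chosen so that $\mathbb P(\tau_M>n/2)\le1/16$ for large $n$. On $\{\tau_M\le n/2\}$, the variance of $\Sigma_n$ given the chain is at least $c\sum_{k<M}G_k$. By (4.1), $\mathbb P(\Sigma_n^2\ge ca\Gamma_n)\ge c$. So (3.9) implies $h_n\Gamma_n\to0$. □

REMARK 4.1. Under the assumptions of Theorem 3.5 of KMT, the covariances are absolutely summable, so $\Gamma_n$ is bounded. That theorem is thus a special case of (i), and it holds for every admissible bandwidth.

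EXAMPLE 4.1. Let $\{X_t\}$ be a centered random walk with finite variance satisfying A2–A4, so that $a(n)\asymp n^{1/2}$. Let $\{W_t\}$ be fractionally integrated noise of order $D\in(0,1/2)$, so that $\gamma(\ell)\asymp(1+\ell)^{2D-1}$. If $D<1/4$, then (1.3) holds for every admissible bandwidth, in spite of the long memory. If $D=1/4$, it holds exactly when $h_n\log n\to0$. If $D>1/4$, it holds exactly when $h_nn^{2D-1/2}\to0$.

4.2. *Moments and mixing rates.* For $p\ge2$ and $\rho>0$, let $\mathcal W(p,\rho)$ be the class of centered stationary processes, independent of $\{X_t\}$, with $\mathbb E|W_0|^p<\infty$ and strong mixing coefficients $\alpha_\ell=O(\ell^{-\rho})$. All of them satisfy A5.

THEOREM 4.2. *Suppose that $a(n)=n^{\beta+o(1)}$ with $0<\beta\le1$, and put*

$$\eta_*=\beta\,\frac{\beta-\rho(1-2/p)}{\beta+\rho}.$$

(i) *If $\eta_*<0$, then (1.3) holds throughout $\mathcal W(p,\rho)$ for every admissible bandwidth.*

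(ii) *If $0\le\eta_*<\eta<\beta$, then (1.3) holds throughout $\mathcal W(p,\rho)$ for $h_n=n^{-\eta}$.*

(iii) *If $0<\eta<\eta_*$, then (1.3) fails for $h_n=n^{-\eta}$ and some Markov chain in $\mathcal W(p,\rho)$.*

The exponent is the one suggested by Rio's strong law [17] for a sequence with mixing rate $k^{-\rho/\beta}$. The chain used in (iii) is of the type introduced by Davydov [4].

PROOF. We use the covariance inequality ([7], Appendix III)

$$|\operatorname{Cov}(\xi,\xi')|\le8\alpha_\ell^{1-1/p-1/p'}\|\xi\|_p\|\xi'\|_{p'},$$

valid for variables separated by a time gap $\ell$ when $1/p+1/p'\le1$. Put $\rho'=\rho(1-2/p)$. In case (i), $\rho'>\beta$. Then $\Gamma_n$ is bounded, by summation by parts, and Theorem 4.1 applies.

(ii) Let $q=\lceil n^{\beta/(\beta+\rho)}\rceil$ and $\mathcal F_t=\sigma(W_j,j\le t)$. Put $W_t''=\mathbb E[W_t\mid\mathcal F_{t-q}]$ and $W_t'=W_t-W_t''$. Then $\mathbb E|W_t''|\le cq^{-\rho(1-1/p)}$. Moreover,

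$$\mathbb EW_0'W_\ell'=\mathbb E\big\{(W_0'-\mathbb E[W_0'\mid\mathcal F_{\ell-q}])W_\ell\big\}.$$

This vanishes for $\ell\ge q$, and it is at most $c(1+\ell)^{-\rho'}$ in absolute value for $0\le\ell<q$. Applying (4.2) to $\{W_t'\}$ and a first moment bound to $\{W_t''\}$, we obtain

$$\Sigma_n=O_P\big(a^{1/2}q^{(\beta-\rho')/2+o(1)}+aq^{-\rho(1-1/p)}\big)=O_P\big(q^{\beta+\rho/p+o(1)}\big).$$

Hence $h\Sigma_n^2/a=O_P(n^{\eta_*-\eta+o(1)})$, and (3.9) holds.

(iii) Let $\{\zeta_t\}$ be the stationary chain on $\{1,2,\dots\}$ which moves from $i$ to $i+1$ with probability $(i/(i+1))^{1+\rho}$ and is otherwise reset to 1. Then $\mathbb P(\zeta_0=i)$ is proportional to $i^{-1-\rho}$. Put $W_t=\varepsilon_t\zeta_t^\kappa$, where $0<\kappa<\rho/p$ and $\varepsilon_t$ is a fair sign, drawn afresh at each reset. This is a Markov chain with $\mathbb E|W_0|^p<\infty$.

The reset probability decreases in $i$. Two copies driven by the same uniform variables and signs therefore keep their order, and they coalesce when the larger one is reset. It follows that $\alpha_\ell\le2\mathbb P(\zeta_\ell>\ell)=O(\ell^{-\rho})$. It also follows that, after a reset, $\zeta_t$ is stochastically smaller than its stationary law. With $B=(q,2q]$, this gives

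$$\mathbb P(\zeta_t\in B\mid\zeta_0\in B)\le1(t\le q)+cq^{-\rho},\qquad\mathbb P(\zeta_0\in B)\asymp q^{-\rho}.\tag{4.3}$$

Now take $q=\lceil n^\upsilon\rceil$ with $0<\upsilon<\beta/(\beta+\rho)$. Put $M=\lfloor a(n)/\log n\rfloor$ and $M'=\lfloor a(q)/\log n\rfloor$. Let $\Theta$ count the $k<M$ with $\zeta_{\tau_k}\in B$. Then $\mathbb E\Theta\asymp Mq^{-\rho}$, so $U(q)=o(\mathbb E\Theta)$. By (4.3),

$$\mathbb E\Theta^2\le2U(q)\mathbb E\Theta+c(\mathbb E\Theta)^2\le c(\mathbb E\Theta)^2.$$

Let $\Theta'\le\Theta$ count those of these $k$ for which, in addition, $\tau_{k+M'}\le\tau_k+q$ and no reset occurs in $(\tau_k,\tau_k+q]$. The first event has probability tending to one, by Lemma 2.2(ii). The second has conditional probability at least $2^{-1-\rho}$. Thus $\mathbb E\Theta'\ge c\,\mathbb E\Theta$, and the Paley–Zygmund inequality gives $\mathbb P(\Theta'\ge cMq^{-\rho})\ge c$.

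We have $\tau_M+q\le n$ with probability tending to one. On this event, given the regressor and $\{\zeta_t\}$, the sum $\Sigma_n$ is a linear combination of independent signs with variance at least $q^{2\kappa}M'\Theta'$. By (4.1), with probability bounded away from zero,

$$h\Sigma_n^2/a\ge n^{-\eta+\upsilon(2\kappa+\beta-\rho)+o(1)}.$$

As $\kappa\uparrow\rho/p$ and $\upsilon\uparrow\beta/(\beta+\rho)$, the exponent approaches $\eta_*-\eta>0$. So (3.9) fails for suitable $\kappa$, and (1.3) fails by Theorem 3.2. □

**5. An extension to the dependent case.** Theorem 4.1 of KMT allows the error to depend on the regressor, provided that it is a bounded function whose support, near $x$, is a small set. This excludes an autoregressive error driven by the innovations of the regressor, and Section 6 of KMT raises the problem of weakening the restriction. We give a result for unbounded errors, again without $\beta$-null recurrence.

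5.1. *A CLT for a random number of blocks.*

LEMMA 5.1. *Let $\{\mathcal G_k\}$ be a filtration such that $\tau_k$ is $\mathcal G_k$-measurable and $(\delta_j)_{j>k}$ is independent of $\mathcal G_k$. For each $n$, let $\{d_k\}$ be martingale differences for $\{\mathcal G_k\}$. Suppose that, for all $t,\epsilon>0$,*

$$\sum_{k\le ta}d_k^2\xrightarrow{P}t\sigma_0^2,\qquad\sum_{k\le ta}\mathbb E[d_k^2;|d_k|>\epsilon]\to0.\tag{5.1}$$

*Then $\{a/T(n)\}^{1/2}\sum_{k\le T(n)}d_k\xrightarrow{d}\mathcal N(0,\sigma_0^2)$.*

PROOF. Let $G=\varphi(T(n)/a)$, where $\varphi$ is Lipschitz with values in $[0,1]$, and put $G_k=\mathbb E[G\mid\mathcal G_k]$. Let $T^{(k)}$ be the value of $T(n)$ when $\delta_k$ is replaced by zero. Then $T^{(k)}\ge T(n)$. Also $\mathbb ET^{(k)}\le\mathbb ET(n)+1$, because deleting a term does not change the law of an i.i.d. sequence. The variable $\mathbb E[\varphi(T^{(k)}/a)\mid\mathcal G_k]$ is $\mathcal G_{k-1}$-measurable. Hence

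$$\mathbb E|G_k-G_{k-1}|\le c/a.\tag{5.2}$$

We now use the product method of McLeish [13]. Fix $t$ and let $M=\lfloor ta\rfloor$. By (5.1), we may replace $d_k$ by $d_k1(\sum_{j<k}d_j^2\le t\sigma_0^2+1)$. The products $\mathcal Z_k=\prod_{j\le k}(1+i\lambda d_j)$ then satisfy $|\mathcal Z_{k-1}d_k|\le c|d_k|$ and $\mathbb E|\mathcal Z_M|^2\le c$. By Taylor expansion and (5.1),

$$\exp\Big(i\lambda\sum_{k\le M}d_k\Big)-e^{-\lambda^2t\sigma_0^2/2}\mathcal Z_M\to0\quad\text{in }L^1.$$

Furthermore,

$$\mathbb EG\mathcal Z_M-\mathbb EG=i\lambda\sum_{k\le M}\mathbb E\big[\mathcal Z_{k-1}d_k(G_k-G_{k-1})\big].$$

By (5.2), this is bounded in modulus by $c\epsilon+c\sum_{k\le M}\mathbb E[|d_k|;|d_k|>\epsilon]$ for every $\epsilon>0$. It therefore tends to zero. Thus $\sum_{k\le ta}d_k$ is asymptotically independent of $T(n)/a$.

Under (5.1), the process $t\mapsto\sum_{k\le ta}d_k$ converges weakly to $\sigma_0B$, with $B$ a Brownian motion [13]. Let $(\sigma_0B,\Theta)$ be a joint subsequential limit of this process and $T(n)/a$. Then $0<\Theta<\infty$ by Lemma 2.2(ii), and each $\sigma_0B(t)$ is independent of $\Theta$. Approximating $\Theta$ by discrete functions of itself shows that $\sigma_0B(\Theta)/\Theta^{1/2}$ is $\mathcal N(0,\sigma_0^2)$. □

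5.2. *Conditions and asymptotic result.* We replace A5 by the following.

- **D1.** $W_t=g(\Phi_t)$, where $\Phi_t=(X_t,\xi_t)$ is a Harris recurrent chain on $E\times E_2$, with $E_2$ Polish. Given $\Phi_t$, the law of $X_{t+1}$ is $P(X_t,\cdot)$. The invariant measure is $\Pi(dy,dz)=\pi(dy)\Pi_y(dz)$, with probability measures $\Pi_y$.
- **D2.** As $y\to x$, $\Pi_yg\to0$ and $\Pi_yg^2\to\sigma^2(x)$. Moreover, $\lim_{B\to\infty}\limsup_{y\to x}\Pi_y[g^21(|g|>B)]=0$.
- **D3.** There are an integer $t_0$, a nonincreasing sequence $\vartheta_t\ge0$ with $\sum u_t\vartheta_t<\infty$, and a function $\Lambda\ge0$ with $\int_{C\times E_2}\Lambda^2d\Pi<\infty$, such that for $t\ge t_0$, $y\in C$ and all $z,z'$,

$$\big|\mathbb E_{y,z}[W_t\mid X_0,\dots,X_t]-\mathbb E_{y,z'}[W_t\mid X_0,\dots,X_t]\big|\le\vartheta_t\{\Lambda(y,z)+\Lambda(y,z')\}\quad\text{a.s.}$$

Condition D3 says that, along a given path of the regressor, the error forgets its starting value.

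THEOREM 5.1. *Assume A1–A4 and D1–D3, and put $b_h'=\Pi(K_hg)/\pi K_h$. Then, for every admissible bandwidth and every initial distribution,*

$$N_n^{1/2}\{\widehat f(x)-f(x)-b_h-b_h'\}\xrightarrow{d}\mathcal N(0,\sigma^2(x)\|K\|_2^2).$$

PROOF. We keep the regeneration times of $\{X_t\}$ but redefine the embedded process. Let $\omega_k=\Phi_{\tau_k-\ell_0}$ be the state at the last visit to $C$ before $\tau_k$. Let $\mathcal G_k$ be generated by $\tau_0,\dots,\tau_k$ and the path of $\Phi$ up to that visit. By D1, the later blocks of $\{X_t\}$ are independent of $\mathcal G_k$.

The chain $\{\omega_k\}$ is induced on the successful tosses by the chain of visits to $C\times E_2$ and their coins. It is therefore positive Harris, with invariant law $\mu=s\cdot\Pi$. We denote its transition operator by $\widetilde P$. For $F$ vanishing outside $C\times E_2$, let $V_k(F)=\sum_{\tau_{k-1}\le t<\tau_k}F(\Phi_t)$. Kac's formula gives $\mathbb E_\mu V_1(F)=\Pi F$.

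For a positive Harris chain, the Cesàro averages of $\widetilde P^k(\omega,\cdot)$ converge to $\mu$ in total variation [14]. Hence, for large $k$, the law of $\omega_k$ is bounded by a multiple of $\mu$ outside an event of arbitrarily small probability. After conditioning and renumbering, we may assume this bound for $\omega_0$. It then suffices to prove the moment bounds and (5.1) under $\mu$.

Let $\bar H$ be the kernel of $\Phi$ from one visit to the next, killed at a success. Then $\Pi\bar H\le\Pi$ on $C\times E_2$, and $(\bar H^j|F|)^2\le(H^j1)\bar H^jF^2$. By Lemma 2.2(i) and the Cauchy–Schwarz inequality,

$$\mathbb E_\mu V_1^2(|F|)\le2\sum_{j\ge0}\Pi(|F|\,\bar H^j|F|)\le c\,\Pi F^2.\tag{5.3}$$

Put $F_h=K_h\cdot(g-b_h')$. Then $\Pi F_h=0$ and $h^{-1}\Pi F_h^2\to\sigma_0^2=p_\pi(x)\sigma^2(x)\|K\|_2^2$. Let $v_h(\omega_0)=\mathbb E[V_1(F_h)\mid\omega_0]$, so that $\mu v_h=0$. Since $I_1$ is independent of $\omega_0$,

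$$v_h^2(\omega_0)\le\mathbb EI_1\cdot\mathbb E[V_1(F_h^2)\mid\omega_0].$$

Hence $\|v_h\|=O(h)$ in $L^2(\mu)$.

Whatever the value of $\omega_0$, the law of $X_{\tau_0}$ is $\nu$, and the later coins depend only on the regressor. We may therefore compare two values of $\omega_0$ along the same regressor path. For $k>t_0$, D3 and (2.2) give

$$|\widetilde P^kv_h(\omega)-\widetilde P^kv_h(\omega')|\le\pi|K_h|\ \mathbb E\vartheta_{\tau_k-\tau_1}\ \{\widetilde\Lambda(\omega)+\widetilde\Lambda(\omega')\}.$$

Here $\widetilde\Lambda(\omega_0)=\mathbb E[\Lambda(\Phi_{\tau_0})\mid\omega_0]$ belongs to $L^2(\mu)$, by Kac's formula. Integrating over $\omega'$ and using (2.4), we find that $\chi_h=\sum_{k\ge0}\widetilde P^kv_h$ has norm $O(h)$. Consequently,

$$D_k=V_k(F_h)+\chi_h(\omega_k)-\chi_h(\omega_{k-1})$$

are martingale differences.

We verify (5.1) for $d_k=D_k/(ha)^{1/2}$. Let $F_h'=F_h1(|g|\le B)$. By (5.3) and D2,

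$$\lim_{B\to\infty}\limsup_{h\to0}h^{-1}\mathbb E_\mu\{D_k-V_k(F_h')\}^2=0.$$

So it is enough to consider $V_k(F_h')$ for fixed $B$. Since $|V_k(F_h')|\le cI_k$ and $\mathbb EI_1^4=O(h)$, the Lindeberg condition holds. Next,

$$V_k^2(F_h')=V_k(F_h'^2)+O\big(I_k(I_k-1)\big),$$

and the last term has mean $o(h)$. Write $\mathbb E[V_k(F_h'^2)\mid\mathcal G_{k-1}]=h\,q_h(\omega_{k-1})$. The functions $q_h$ are uniformly bounded, and the martingale differences $V_k(F_h'^2)-h\,q_h(\omega_{k-1})$ have variance $O(h)$. Cesàro convergence in total variation makes the mean ergodic theorem uniform over uniformly bounded functions. Thus, for $M\asymp a$,

$$(Mh)^{-1}\sum_{k\le M}V_k^2(F_h')-h^{-1}\Pi F_h'^2\xrightarrow{P}0.$$

Letting $B\to\infty$ gives (5.1).

The same truncation gives $\max_{k\le M}V_k(|F_h|)=o_P((ha)^{1/2})$. Also, $\max_{k\le M}|\chi_h(\omega_k)|=O_P(ha^{1/2})$. Therefore

$$\sum_{t=0}^nF_h(\Phi_t)=\sum_{k\le T(n)}D_k+o_P((ha)^{1/2}).$$

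The derivation of (3.10) did not use A5, and $N_n=hT(n)p_\pi(x)\{1+o_P(1)\}$. The theorem now follows from Lemma 5.1. □

EXAMPLE 5.1. As in Example 4.1 of KMT, let

$$X_t=X_{t-1}+e_t,\qquad W_t=\phi W_{t-1}+be_t+\varepsilon_t,\qquad|\phi|<1.$$

Here $\{e_t\}$ and $\{\varepsilon_t\}$ are independent i.i.d. sequences with mean zero, finite variances and positive continuous densities. KMT show that the product of Lebesgue measure and the stationary law of $W_t$ is invariant. The joint chain has a positive transition density, and it returns infinitely often to the set $C\times\mathbb R$, which has finite invariant measure. It is thus Harris recurrent. Condition D2 holds with $b_h'=0$, and D3 holds with $\vartheta_t=|\phi|^t$ and $\Lambda(y,z)=|z|$. Hence (1.3) holds for the untransformed error whenever $h_n\to0$ and $n^{1/2}h_n\to\infty$. This includes the simulated model (5.2) of KMT, to which their theorems do not apply.

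**6. Some concluding remarks.** For independent errors, Theorem 3.2 characterizes the validity of (1.3) under the local conditions A1–A4. When (3.9) fails, the theorem still identifies the limit. If $R_n$ converges in distribution, the normalized estimation error converges to the sum of that limit and an independent normal variable.

Three points are left open. Theorem 4.2 does not decide the boundary case $\eta=\eta_*$. In the dependent case our conditions are only sufficient, and because of D3, Theorem 5.1 complements Theorem 4.1 of KMT without containing it. Finally, non-Markov regressors, such as the fractionally integrated processes of [21], lie outside the regeneration method.

## APPENDIX A

PROOF OF LEMMA 2.1. Let $D$ be the small set in A2. By irreducibility, there are $k\ge1$, $b>0$ and a probability measure $\mu_1$ on $D$ such that $P^k(y,\cdot)\ge b\mu_1$ for $y\in D$. Invariance of $\pi$ gives $\mu_1\le c\pi$. Put

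$$P_C(y,\cdot)=\mathbb P_y(X_0,\dots,X_k\notin C,\ X_k\in\cdot).$$

Let $q(y,z)$ be a jointly measurable $\mu_1$-density of the absolutely continuous part of $b^{-1}P_C(y,\cdot)$, truncated at one. Then

$$\iint(1-q)\,d\mu_1d\mu_1\le b^{-1}\mathbb P_{\mu_1}(X_t\in C\text{ for some }t\le k)\le c\,\pi(C).$$

By A3, this is less than $1/4$ for small $r$. The sets

$$D_1=\Big\{y:\int q(y,\cdot)\,d\mu_1\ge\tfrac34\Big\},\qquad D_2=\Big\{z:\int q(\cdot,z)\,d\mu_1\ge\tfrac34\Big\}$$

then have positive $\mu_1$-measure. For $y\in D_1$ and $z\in D_2$, the inequality $qq'\ge q+q'-1$ gives $\int q(y,y')q(y',z)\mu_1(dy')\ge1/2$. Hence

$$P_C^2(y,\cdot)\ge(b^2/2)\,\mu_1(\cdot\cap D_2),\qquad y\in D_1.$$

Since $0<\pi(D_1)=\sum_i\int_C\mathbb P_y(\sigma>i,X_i\in D_1)\pi(dy)$, there is an $i$ for which $s_0(y)=\mathbb P_y(\sigma>i,X_i\in D_1)$ has positive integral over $C$. By recurrence, there is a $j$ for which

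$$\nu_0=\int_{D_2}\mathbb P_z(\sigma=j,X_j\in\cdot)\,\mu_1(dz)$$

is nonzero. Joining the three pieces of path gives (2.1), with $\ell_0=i+2k+j$, $s=(b^2/2)\nu_0(C)s_0$ and $\nu=\nu_0/\nu_0(C)$. □

PROOF OF LEMMA 2.2. (i) Put $s=0$ outside $C$. Given a visit at time $t$, the probability that $t+\ell$ is a regeneration time is $P^{\ell-\ell_0}s(X_t)$ for $\ell\ge\ell_0$. Since $C$ is small and the chain has period $d$, there is a measure $\mu_1\ne0$ such that, for every large $j$, $P^{jd}(y,\cdot)\ge b_j\mu_1$ on $C$ with $b_j>0$ ([14], Section 5.4). Choose $i$ with $\mu_1P^is>0$. The first assertion then holds for $m=jd+i+\ell_0$ and every large $j$.

Two such values of $m$ differ by $d$, which proves the assertion on the greatest common divisor. A regeneration at $t+m$ occurs within the next $m$ visits, so $H^m1\le1-\epsilon_0$.

(ii) Renewal functions are subadditive. By (i), the expected number of visits to $C$ before $\tau_0$ is at most $m/\epsilon_0$. By (i) and (2.2),

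$$\epsilon_0\{U(n)-m\}\le a(n)\le m/\epsilon_0+\pi(C)U(n).$$

Since $a(n)$ and $U(n)$ are at least one, $a\asymp U$. Also $\mathbb ET(n)\le U(n)$. Next,

$$U(y)\le k\sum_{i\ge0}\mathbb P(\tau_{ik}-\tau_0\le y)\le k\sum_{i\ge0}\mathbb P(\tau_k-\tau_0\le y)^i=\frac{k}{\mathbb P(\tau_k-\tau_0>y)}.$$

It follows that $\mathbb P(T(n)<k)\le\mathbb P(\tau_0>n/2)+2k/U(n)$, which completes (ii).

(iii) We have $\mathbb P(I_1\ge1)\le\pi(C_h)=O(h)$. After the first visit to $C_h$, the number of further visits in the block has a geometric tail, by (i). This gives the fourth moment. By the Markov property and (2.2),

$$\mathbb EI_1(I_1-1)=2\sum_{j\ge1}\int_{C_h}H^j1_{C_h}\,d\pi.$$

The $j$th term is at most $ch(1-\epsilon_0)^{\lfloor j/m\rfloor}$. It therefore suffices to show that each term is $o(h)$.

Let $\psi_h(z)$ be the $\mathbb P_z$-probability that the $j$th visit to $C$, counting from time zero, lies in $C_h\setminus\{x\}$. Then $\psi_h\downarrow0$ as $h\downarrow0$. Since $\pi\{x\}=0$, we have $H^j1_{C_h}\le P\psi_h$ $\pi$-almost everywhere on $C$. For $h\le h'$,

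$$P\psi_h(y)\le\epsilon+P(y,\{\psi_{h'}>\epsilon\}).$$

The sets $\{\psi_{h'}>\epsilon\}$ decrease to $\varnothing$. Hence A4 gives $\sup_{y\in C_h\setminus\{x\}}P\psi_h(y)\to0$. □

## APPENDIX B

PROOF OF LEMMA 3.2. For $\varphi\in L^2(\mu)$, put $\varphi^*=\varphi-\widetilde P^*\varphi$. Then

$$\sum_{i<k}\mathcal L\varphi(\omega_i)=\sum_{i<k}\{\varphi(\omega_{i+1})-\widetilde P\varphi(\omega_i)\}+\sum_{i<k}\{\varphi(\omega_i)-\widetilde P^*\varphi(\omega_{i+1})\}+\varphi^*(\omega_0)-\varphi^*(\omega_k).$$

The first sum consists of martingale differences, and the second consists of martingale differences in reversed time. Each summand, and each $\varphi^*(\omega_i)$, has second moment at most $\mathcal D(\varphi)$. By Doob's inequality,

$$\mathbb E\max_{k\le M}\Big|\sum_{i<k}\mathcal L\varphi(\omega_i)\Big|^2\le cM\mathcal D(\varphi).$$

Apply this to $\varphi_\epsilon=(\epsilon+\mathcal L)^{-1}v$. We have

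$$\epsilon\|\varphi_\epsilon\|^2+\mathcal D(\varphi_\epsilon)=\langle v,\varphi_\epsilon\rangle\le\|v\|_{-1}\mathcal D(\varphi_\epsilon)^{1/2}.$$

Both terms on the left are therefore at most $\|v\|_{-1}^2$. Hence $\mathcal L\varphi_\epsilon=v-\epsilon\varphi_\epsilon\to v$ in $L^2(\mu)$ as $\epsilon\downarrow0$, and the lemma follows. □
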